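\documentclass[paper=A4,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}

\title{A complete translation surface of finite area\\ without closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Masur, every compact translation surface contains a closed geodesic. We show that compactness cannot be weakened to completeness and finite area: we construct a complete translation surface of finite area, with only conical singularities, that has no closed geodesic. The main step is to view a square-tiled surface as a finite cover of a torus and to change its monodromy in one direction at a time. As a refinement, we obtain such a surface on which the straight-line flow is ergodic in every direction. Both surfaces are Loch Ness monsters.
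\end{abstract}

A \emph{translation surface} is a connected surface with a discrete set of cone points, whose angles are multiples of $2\pi$, and an atlas on the complement whose changes of coordinates are translations. We count the cone points as points of the surface. A \emph{trajectory} is a straight line that avoids the cone points, and a \emph{closed geodesic} is a closed trajectory. Every closed geodesic lies in a \emph{cylinder} of parallel ones.

The dynamics on a compact translation surface is governed by two theorems from 1986. Masur showed that closed geodesics exist, and that their directions are dense~\cite{Mas}. Kerckhoff, Masur, and Smillie showed that the flow in almost every direction is uniquely ergodic~\cite{KMS}. Vorobets later bounded the length of the shortest closed geodesic on a surface of unit area in terms of the genus~\cite{Vor}. Some dependence on the genus is necessary. For even $N\geq4$, the cyclic cover $M_N(1,1,1,N-3)$ of the pillowcase studied in~\cite{FMZ} consists of $2N$ unit squares, and all its closed geodesics have length at least $N$.

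Non-compact translation surfaces arise, for instance, from billiards in irrational polygons, and the search for periodic billiard orbits is one of the reasons for studying them; see~\cite{DHV}. Masur's theorem does not extend to all of them. The plane is complete and has no closed geodesic, but its area is infinite. An open square has finite area and no closed geodesic, but it is not complete. This leaves the following question:
\begin{center}
\emph{Does every complete translation surface of finite area contain a closed geodesic?}
\end{center}
On such a surface, all but countably many trajectories in each direction are defined for all time, and Poincar\'e recurrence applies, just as in the compact case.

To our knowledge, this question has been open, even if completeness is relaxed to the requirement that almost every trajectory in each direction be defined for all time. The best-studied examples of finite area, such as the Chamanara surface~\cite{Cha} and the surfaces from the Hooper--Thurston--Veech construction~\cite{DHV}, come with cylinder decompositions. Cutting and stacking produces surfaces of finite area with very general dynamics in one chosen direction~\cite{AOW,LT,Gor}, but does not control the other directions. Results about almost every direction cannot decide the question either, since closed geodesics occur in at most countably many directions. Our first result answers it in the negative.

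\begin{thm}[No closed geodesics]\label{thm:main}
There exists a complete translation surface of finite area that contains no closed geodesic.
\end{thm}

The surface is a chain of square tori of side lengths $1,\frac12,\frac13,\dots$, glued along slits. Its area is finite because $\sum 1/n^2$ converges, and it is complete because $\sum 1/n$ diverges. The difficulty is to make every trajectory pass from each torus into the next, smaller one.

For this we use \emph{barriers}: finite unions of segments that meet almost every trajectory in every direction. The cyclic covers above have barriers that are short compared with the square root of their area, but they are global objects. We need to shorten a given barrier by a local operation. The terms in the following statement are defined in Section~\ref{sec:barriers}.

\begin{thm}[Short barriers]\label{thm:short}
Let $X$ be a square-tiled surface, $K$ a barrier for $X$, $U$ an open neighbourhood of $K$, and $\varepsilon>0$. Then $X$ can be reglued inside $U$ so that the resulting surface has a barrier of total length less than $\varepsilon$ that is contained in $U$.
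\end{thm}

Our description of double covers follows the work of Artigiani, Randecker, Sadanand, Valdez, and Weitze-Schmith\"usen on the Chamanara surface~\cite{ARSVW}, which builds on that of Hooper and Trevi\~no~\cite{HT}. There, a finite abelian cover is encoded by a \emph{defining vector}, with one freely chosen entry for each edge of a cut system. The monodromy along a curve is a linear expression in the entries, and suitable vectors produce covers with prescribed Veech groups. We use the same encoding to prescribe which cylinders are joined to each other. A square-tiled surface is a finite cover of a torus. We modify it by double covers of small discs, whose defining vectors have trivial monodromy in all but one of finitely many given directions. A separate argument shows that only finitely many directions need to be treated.

By adding one step to the construction, we obtain a stronger conclusion.

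\begin{thm}[Ergodicity in every direction]\label{thm:ergodic}
There exists a complete translation surface of finite area on which the straight-line flow is ergodic with respect to area in every direction.
\end{thm}

By Masur's theorem, no compact surface has this property. For surfaces of finite area, the criteria of Trevi\~no~\cite{Tre} and of Hooper and Trevi\~no~\cite{HT} give ergodicity in a direction under conditions on the corresponding Teichm\"uller orbit. We use no renormalization, and we make no claim about unique ergodicity. Finally, we determine the topological type of our examples.

\begin{thm}[Topology of the surfaces]\label{thm:topology}
The surfaces in Theorems~\ref{thm:main} and~\ref{thm:ergodic} can be chosen to be Loch Ness monsters, that is, to have infinite genus and one end.
\end{thm}

Three of our auxiliary lemmas are versions of classical constructions. Lemma~\ref{lem:switch} is the switching component of discrete tomography~\cite{Lor,Rys}. Lemma~\ref{lem:progressions} gives a small set that contains arithmetic progressions of every difference, as in the arithmetic Kakeya problem~\cite{GR}. Lemmas~\ref{lem:blinds} and~\ref{lem:cover} are the Venetian blind construction, used in this way by Davies, Talagrand, and Falconer~\cite{Dav,Tal,Fal}. We prove all of them in the form that we need.

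\paragraph{Outline}
We introduce barriers in Section~\ref{sec:barriers} and explain in Section~\ref{sec:monodromy} how defining vectors are used to join cylinders. Theorem~\ref{thm:short} is proven in Section~\ref{sec:short} and Theorem~\ref{thm:main} in Section~\ref{sec:chain}. Section~\ref{sec:ergodic} contains the proof of Theorem~\ref{thm:ergodic}, and Section~\ref{sec:topology} deals with the topology.

\section{Square-tiled surfaces and barriers}\label{sec:barriers}

Let $\T_s=\R^2/(s\Z)^2$. In this article, a \emph{square-tiled surface} is a compact translation surface $X$ with a translation covering $X\to\T_s$ that is branched at most over the origin, where $s>0$ is rational. We allow square-tiled surfaces to be disconnected.

The covering tiles $X$ by squares of side $s$, and we may subdivide them into squares of side $s/k$ for any $k\geq1$. We call these tilings the \emph{grids} of $X$, and the side length their \emph{mesh}. A \emph{rational segment} is a horizontal or vertical segment that consists of edges of some grid.

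To \emph{reglue} $X$ means to cut it along finitely many edges of some grid and to identify the resulting sides in a new way by translations. The result $X'$ is again square-tiled. It coincides with $X$ away from the cuts, so the two surfaces are the same measure space, and a trajectory segment of $X'$ that avoids the cuts is a trajectory segment of $X$. If all cuts lie in an open set $U$, we say that $X$ is reglued \emph{inside $U$}. The basic example is the \emph{cross-gluing} of two parallel segments of equal length, in which each side of one segment is glued to the opposite side of the other.

A direction is \emph{steep} if it is spanned by a vector $(a,1)$ with $|a|\leq1$, and \emph{flat} if it is spanned by a vector $(1,a)$ with $|a|\leq 1$. Exchanging the two coordinates turns statements about steep directions into statements about flat ones. The phrase ``almost every trajectory'' always refers to area.

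\begin{definition}[Barrier]
A \emph{barrier} for a square-tiled surface is a finite union $K$ of rational segments such that, in every direction, almost every trajectory meets $K$.
\end{definition}

For example, the union of all edges of a grid is a barrier. We will need to know that trajectories meet a barrier in bounded time.

\begin{lem}[Barriers are met in bounded time]\label{lem:bounded}
Let $K$ be a finite union of rational segments in a square-tiled surface $X$, and let $I$ be a compact set of directions. Suppose that, in each direction in $I$, almost every trajectory meets $K$. Then there is $L>0$ such that every trajectory segment of length $L$ with direction in $I$ meets $K$.
\end{lem}

\begin{proof}
By compactness, it suffices to find a bound for the directions close to a fixed $\theta\in I$. The segments of $K$ parallel to $\theta$ meet only finitely many trajectories in direction $\theta$, so almost every trajectory meets one of the other segments. The first return map to these is an exchange of finitely many intervals; see, e.g.,~\cite{MT}. Hence $X$ is a union of finitely many trapezoids, possibly degenerate to triangles, each of which lies between two lines of direction $\theta$ and has its two remaining sides in $K$. Choose $\ell$ larger than all their diameters and $w>0$ smaller than all their widths transverse to $\theta$.

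Consider a trajectory in a direction $\theta'$ with $|\sin(\theta'-\theta)|<w/\ell$. Within length $\ell$, it meets $K$ or passes into a trapezoid through a side of direction $\theta$. In the second case, it must leave this trapezoid within a further length $\ell$, and this is too short to reach the opposite side. So it leaves through $K$. Thus $2\ell$ is a bound near $\theta$.
\end{proof}

\section{Joining cylinders through monodromy}\label{sec:monodromy}

Let $D\subset\R^2$ be a closed disc and let $\sigma_1,\dots,\sigma_m$ be disjoint segments in its interior. For $h\in(\Z/2\Z)^m$, take two copies of $D$ and cross-glue the two copies of $\sigma_i$ whenever $h_i=1$. We obtain a branched double cover of $D$ that is trivial near the boundary. As in~\cite{ARSVW}, we call $h$ its \emph{defining vector}. If a chord $c$ of $D$ avoids the endpoints of the segments, its \emph{monodromy} is
\begin{equation}\label{eq:monodromy}
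h(c)=\sum_{i\,:\,c\cap\sigma_i\neq\emptyset}h_i\;\in\Z/2\Z .
\end{equation}
A trajectory that enters one copy of $D$ along $c$ leaves from the same copy if $h(c)=0$, and from the other copy if $h(c)=1$.

\begin{lem}[A cover that is visible in only one of several directions]\label{lem:switch}
Let $v_0,\dots,v_r\in\Z^2$ be pairwise non-parallel, with $v_0$ not horizontal. There are a disc $D$, disjoint horizontal segments in $D$ with rational endpoints, and a defining vector $h$ with the following properties.
\begin{enumerate}
\item For $j\geq1$, all but finitely many chords parallel to $v_j$ have monodromy $0$.
\item The chords parallel to $v_0$ with monodromy $1$ form a set of positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be the linear form with $\lambda(v_0)=0$ and $\lambda(1,0)=1$. For $j\geq1$, let $w_j$ be the rational multiple of $v_j$ with $\lambda(w_j)=2^j$. For each subset $J\subseteq\{1,\dots,r\}$, put
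\[
\sigma_J=\bigl([0,1]\times\{0\}\bigr)+\sum_{j\in J}w_j
\qquad\text{and}\qquad h_J=1 .
\]
Let $D$ be a disc that contains all $\sigma_J$ in its interior. The intervals $\lambda(\sigma_J)$ are pairwise disjoint. Hence the segments are disjoint, and a chord parallel to $v_0$ meets at most one of them. This gives the second property. If $j\notin J$, then a chord parallel to $v_j$ meets $\sigma_J$ if and only if it meets $\sigma_{J\cup\{j\}}$. So the terms of~\eqref{eq:monodromy} cancel in pairs, which gives the first property.
\end{proof}

We call this double cover, or any rescaled copy of it, a \emph{switch} for $v_0$. To \emph{insert} a switch into a surface means to replace two disjoint flat discs of the same size by this cover.

\begin{prop}[Joining cylinders in finitely many directions]\label{prop:join}
Let $X$ be a square-tiled surface with a grid of mesh $s$. Let $\E$ be a set of edges that contains a horizontal edge $e_h$ and a vertical edge $e_v$. Let $\Theta$ be a finite set of rational directions. Suppose that, in each steep (respectively flat) direction in $\Theta$, almost every trajectory crosses a horizontal (respectively vertical) edge of $\E$.

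Then, for every $\eta>0$, there are a regluing $X'$ of $X$ and a finite union $K_\Theta$ of rational subsegments of edges of $\E$, of total length less than $\eta$, with the following properties.
\begin{enumerate}
\item The cuts are disjoint segments in the interiors of squares adjacent to edges of $\E$. They are cross-glued in pairs that have the same image in $\T_s$.
\item In each direction in $\Theta$, almost every trajectory of $X'$ meets $e_h\cup e_v\cup K_\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
We will only insert switches whose two discs have the same image in $\T_s$. Hence every intermediate surface is a branched cover of $\T_s$ of the same degree $d$ as $X$, and it contains the edges of the grid.

We treat the directions in $\Theta$ one after another. For each of them, we use a switch from Lemma~\ref{lem:switch} that has trivial monodromy in all other directions in $\Theta$. Inserting it does not change the trajectories in those directions outside its two discs, apart from finitely many that become singular. So it suffices to treat one direction, and by symmetry we may assume that it is steep. Let it be spanned by $v=(p,q)$, with $p,q$ coprime and $q>0$.

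The closed geodesics of $\T_s$ in direction $v$ are the lines $c_x$ through the points $(x,0)$ with $0\leq x<s/q$. Remove the finitely many values of $x$ for which $c_x$ contains the origin or a branch point. What remains is a finite union of open intervals with rational endpoints. For $x$ in one of them, the preimage of $c_x$ consists of at most $d$ closed geodesics. Call such a closed geodesic \emph{bad} if it does not cross $e_h$, and let $b(x)$ be the number of bad ones. The function $b$ is constant on each interval.

Every bad closed geodesic crosses a horizontal edge of $\E$. This holds initially by hypothesis, and it persists because the operation below only joins closed geodesics to each other.

Let $J$ be one of the intervals on which $b>0$. Choose a cylinder of bad closed geodesics over $J$. It crosses a horizontal edge $e\in\E$ along an interval $J'$ of length $|J|$, and $e\neq e_h$. Just above $J'$, choose finitely many small discs whose projections to $e$ along $v$ are disjoint, lie in $J'$, and cover at least half of $J'$. Take the discs at the same positions above $e_h$ as well. All earlier cuts have positive distance from the edges of the grid. So we can choose the discs in the interiors of the squares, and so close to $e$ and $e_h$ that trajectories in direction $v$ run from these edges through the discs without meeting an earlier cut. Insert a switch for $v$, with rational position and scale, into each pair of discs.

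Suppose that $c_x$ crosses the image of one of these discs along a chord with monodromy $1$. The disc above $e$ is crossed by a bad closed geodesic over $c_x$. The disc above $e_h$ is crossed by a closed geodesic that is not bad, and hence by a different one. The switch joins these two into one and leaves the others unchanged, so $b(x)$ decreases by one. For all other $x$, the value $b(x)$ does not change. By Lemma~\ref{lem:switch}, the first case occurs for a proportion at least $\kappa$ of the interval $J$, where $\kappa>0$ depends only on $\Theta$ and $v$.

Do this for all intervals $J$ on which $b>0$. The discs for different intervals lie over different closed geodesics $c_x$, so they do not interfere. Since $b\leq d$, the integral $\int b(x)\,dx$ is multiplied by at most $1-\kappa/d$. After finitely many repetitions, it is less than $\eta/|\Theta|$. For each remaining bad cylinder, add to $K_\Theta$ one interval along which it crosses a horizontal edge of $\E$. The total length of these intervals is $\int b(x)\,dx$.
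\end{proof}

\section{Short barriers}\label{sec:short}

Proposition~\ref{prop:join} deals with finitely many directions. For all other directions, we construct a short barrier that does not depend on which switches have been inserted. It is based on the following lemma.

\begin{lem}[Small sets with progressions of every difference]\label{lem:progressions}
For every integer $n\geq1$ and every $\delta>0$, there are $\rho>0$ and a finite union $A\subset\R/\Z$ of closed intervals with rational endpoints, with $|A|<\delta$, such that the following holds. For every $\alpha\in\R$, there is a closed interval $J$ of length $\rho$ with
\[
J+j\alpha\subseteq A\qquad\text{for } j=1,\dots,n .
\]
\end{lem}

\begin{proof}
Choose an integer $N\geq3$ with $2n/N<\delta$. Let $A_j$ be the set of all $y\in\R/\Z$ such that $N^{j-1}y$ has distance at most $1/N$ from $0$, and let $A=A_1\cup\dots\cup A_n$. Each $A_j$ has measure $2/N$. It consists of intervals of length $2N^{-j}$ that repeat with period $N^{-(j-1)}$. So, for $j\geq 2$, every closed interval of length $2N^{-(j-1)}$ contains a component of any given translate of $A_j$. We can therefore choose nested intervals $J_1\supset\dots\supset J_n$ such that $J_j$ is a component of $A_j-j\alpha$. Take $J=J_n$ and $\rho=2N^{-n}$.
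\end{proof}

We now prove Theorem~\ref{thm:short} in a slightly more detailed form.

\begin{prop}[Short barriers, detailed version]\label{prop:short}
Let $X$, $K$, $U$, and $\varepsilon$ be as in Theorem~\ref{thm:short}. There are a regluing $X'$ of $X$ inside $U$ and a barrier $K'\subset U$ for $X'$ of total length less than $\varepsilon$. Moreover, the cuts are disjoint segments that do not meet $K'$. The set $K'$ contains a horizontal and a vertical segment, but no simple closed curve.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bounded}, there is $L$ such that every trajectory segment of length $L$ in $X$ meets $K$. Choose a grid of mesh $s<\varepsilon/3$ such that $K$ consists of edges and the $10s$-neighbourhood of $K$ lies in $U$. Let $\E$ be the set of edges contained in the $3s$-neighbourhood of $K$, and $\E'$ the set of edges contained in the $8s$-neighbourhood. If the grid is fine enough, we can choose a horizontal edge $e_h\in\E$ and a vertical edge $e_v\in\E$ that are disjoint embedded arcs.

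A steep trajectory crosses a horizontal edge at least once in every stretch of length $\sqrt2\,s$. Hence, if it meets $K$, it crosses a horizontal edge of $\E$. The same holds for flat trajectories and vertical edges. So the hypothesis of Proposition~\ref{prop:join} is satisfied for every finite set $\Theta$ of rational directions.

\emph{Step 1: A bound that does not depend on $\Theta$.}
Choose an integer $n$ with $(n-2)s\geq L$. Let $X'$ be any surface provided by Proposition~\ref{prop:join}. We claim that, among any $n$ consecutive crossings of horizontal edges by a steep trajectory of $X'$, at least one occurs on an edge of $\E'$.

Indeed, the part of the trajectory between the first and the $(n-1)$-st crossing has length at least $L$. So it meets $K$ or a cut. Consider the next crossing of a horizontal edge after this, and the last point before that crossing which lies on $K$ or on a cut. In $X$, this point is within distance $4s$ of $K$. From there on, the trajectory is a trajectory of $X$, and it reaches the horizontal edge within length $\sqrt2\,s$. Since $4+\sqrt2+1<8$, this edge belongs to $\E'$. The analogous claim holds for flat trajectories and vertical edges.

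\emph{Step 2: All but finitely many directions.}
Apply Lemma~\ref{lem:progressions} with this $n$ and with $\delta=1/(2|\E'|)$, and obtain $A$ and $\rho$. Let $K_A$ be the union of the copies of $sA$ on all edges of $\E'$. Its total length is less than $s/2$. Let $\Theta$ be the finite set of directions spanned by integer vectors $(p,q)$ with $\max(|p|,|q|)<1/\rho$.

Consider a trajectory of $X'$ that is defined for all time and has a steep direction $(\alpha,1)$ not in $\Theta$. Since $X'$ covers $\T_s$, its consecutive crossings of horizontal edges occur at positions $s(x+k\alpha)$ modulo $s$, for some $x$ and $k\in\Z$. The number $\alpha$ is irrational or has denominator at least $1/\rho$. Hence some $x+k\alpha$ lies in the interval $J$ from Lemma~\ref{lem:progressions}. The next $n$ crossings then all have positions in $sA$. By Step~1, one of them lies on an edge of $\E'$, so the trajectory meets $K_A$. The same argument applies to flat directions not in $\Theta$.

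\emph{Step 3: The remaining directions.}
Now let $X'$ and $K_\Theta$ be given by Proposition~\ref{prop:join} for this set $\Theta$ and for $\eta=s/2$. Then
\[
K'=e_h\cup e_v\cup K_A\cup K_\Theta
\]
is a barrier for $X'$. It lies in $U$, as do the cuts, and its total length is less than $3s<\varepsilon$. It lies on the edges of the grid, whereas the cuts lie in the interiors of squares. Finally, $K_A\cup K_\Theta$ has length less than $s$, so $e_h$ and $e_v$ are the only edges entirely contained in $K'$. Hence $K'$ contains no simple closed curve.
\end{proof}

\section{A surface without closed geodesics}\label{sec:chain}

For $n\geq1$, put $t_n=1/n$ and $Y_n=\T_{t_n}$. Let $B_n\subset Y_n$ be the union of the three circles
\[
\{y=0\},\qquad\{x=0\},\qquad\{x=t_n/2\},
\]
and let $U_n$ be its open $t_n/10$-neighbourhood. The complement of $B_n$ consists of two open rectangles. Their centres have distance $t_n/4$ from $B_n$.

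Let $X'$ be a square-tiled surface with a barrier $K'$ of total length less than $t_n/10$. We \emph{attach $Y_n$ along $K'$} as follows. In the first rectangle, take the horizontal segment centred at the centre whose length is the total horizontal length of $K'$. In the second rectangle, take the vertical segment centred at the centre whose length is the total vertical length of $K'$. We call these two segments the \emph{slits} of $Y_n$. Their distance from $U_n$ is at least $t_n/10$. Divide $K'$ and the slits into edges of a common mesh, and cross-glue the edges of $K'$ one by one with the parallel edges of the slits. The result is a square-tiled surface.

\begin{lem}[Passing the barrier to the next torus]\label{lem:attach}
The set $B_n$ is a barrier for the surface obtained by attaching $Y_n$ along $K'$.
\end{lem}

\begin{proof}
A trajectory that never enters $Y_n$ is a trajectory of $X'$ that does not cross $K'$. In each direction, these form a null set. A trajectory that enters $Y_n$ through a slit moves away from that slit, and there is no other cut in the rectangle containing it. So it reaches $B_n$. A trajectory that stays in $Y_n$ and never crosses a slit also reaches $B_n$.
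\end{proof}

We now define square-tiled surfaces $X_1,X_2,\dots$ by induction. The surface $X_n$ is glued from $Y_1,\dots,Y_n$, it has no cuts in $U_n$, and $B_n$ is a barrier for it. We start with $X_1=Y_1$. Given $X_n$, apply Proposition~\ref{prop:short} with $K=B_n$, $U=U_n$, and $\varepsilon=t_{n+1}/10$. Attach $Y_{n+1}$ along the resulting barrier, and call the new surface $X_{n+1}$.

In this process, the gluings of the torus $Y_n$ are final once $X_{n+1}$ has been constructed, and $Y_n$ is glued only to itself and to its neighbours in the sequence. Let $X$ be the disjoint union of all $Y_n$ with all these gluings.

\begin{lem}[The chain is a complete surface of finite area]\label{lem:complete}
For every $n$, the complement of the cuts in $Y_n$ is connected. The space $X$ is a complete translation surface of finite area.
\end{lem}

\begin{proof}
The cuts in $Y_n$ consist of finitely many disjoint segments and, disjoint from them, the barrier along which $Y_{n+1}$ is attached. By Proposition~\ref{prop:short}, they form a finite graph without cycles. Hence their complement in $Y_n$ is connected. Consecutive tori are glued to each other, so $X$ is connected. Each $Y_n$ contains finitely many cuts and meets at most two other tori. So $X$ is a translation surface, and its area is $\sum 1/n^2$.

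Define $F\colon X\to\R$ by $F=0$ on $Y_1$ and by
\[
F(p)=\sum_{k=2}^{n-1}\frac{t_k}{10}+\min\Bigl\{d_n(p),\frac{t_n}{10}\Bigr\}
\qquad\text{for } p\in Y_n,\ n\geq2,
\]
where $d_n$ is the distance to the slits in the uncut torus $Y_n$. The minimum equals $0$ on the slits. It equals $t_n/10$ on $U_n$, which contains all other cuts of $Y_n$. So $F$ is compatible with all gluings, and it is $1$-Lipschitz. Since $\sum t_k$ diverges, every bounded subset of $X$ lies in a finite union of the $Y_n$, which is compact. Hence $X$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:complete}, it remains to show that $X$ has no closed geodesic. Otherwise, $X$ contains a compact cylinder $C$ of positive area. For $n$ large enough, $C$ lies in $Y_1\cup\dots\cup Y_{n-1}$. These tori are glued in the same way in $X$ and in $X_n$. So $C$ is a cylinder of $X_n$ that avoids $B_n$. This contradicts the fact that $B_n$ is a barrier for $X_n$.
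\end{proof}

\section{Ergodicity in every direction}\label{sec:ergodic}

To prove Theorem~\ref{thm:ergodic}, we add a step before each application of Proposition~\ref{prop:short}. This step makes the time averages of a given function small in all steep directions. It also provides a barrier whose neighbourhood is met by few steep trajectories, so that later regluings hardly change these averages.

For $A\subset\R^2$, let $A^*$ be the set of lines that meet $A$. For a set $E$ of lines and a direction $\theta$, let $|E|_\theta$ be the measure of the lines in $E$ with direction $\theta$, measured by length on a perpendicular line. Thus $|A^*|_\theta$ is the length of the projection of $A$ along $\theta$. If $A$ is a finite union of segments, then passing to a small neighbourhood increases $|A^*|_\theta$ by an arbitrarily small amount, uniformly in $\theta$.

\begin{lem}[Venetian blinds]\label{lem:blinds}
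Let $\sigma$ be a segment in an open set $V\subset\R^2$. Let $I_0\subset I_1$ be a non-degenerate closed arc and an open arc of directions, such that the direction of $\sigma$ is not in $I_1$. For every $\eta>0$, there is a finite union $B\subset V$ of segments with the following properties.
\begin{enumerate}
\item Every line with direction in $I_0$ that meets $\sigma$ also meets $B$.
\item For every $\theta\notin I_1$, we have $|B^*|_\theta<\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
A linear change of coordinates changes the lengths of projections by a bounded factor. So we may assume that $I_0$ is the set of steep directions. Then there is $\mu<1$ such that every direction outside $I_1$ is spanned by a vector $(1,m)$ with $|m|\leq\mu$. Let $m_0$ be the slope of $\sigma$. Given $\gamma>0$, choose $m_1,\dots,m_k\in[-\mu,\mu]$ that are $\gamma$-dense in this interval and satisfy $\sum_j|m_{j+1}-m_j|\leq4$. Put
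\[
\kappa_j=1+\frac{|m_{j+1}-m_j|}{1-\mu}.
\]

We construct finite unions $B^{(j)}$ of segments of slope $m_j$, together with open neighbourhoods $V^{(j)}$, starting from $B^{(0)}=\sigma$ and $V^{(0)}=V$. Subdivide $B^{(j)}$ into short segments. Replace each of them, with vector $t(1,m_j)$, by the segment with the same midpoint and with vector $\kappa_jt(1,m_{j+1})$. Call the result $B^{(j+1)}$. If the subdivision is fine enough, then $B^{(j+1)}\subset V^{(j)}$. Choose $V^{(j+1)}\subset V^{(j)}$ so that its projections exceed those of $B^{(j+1)}$ by at most $\gamma$.

For $|a|\leq1$, we have $1-am_j\leq\kappa_j(1-am_{j+1})$. So the image of each new segment under $(x,y)\mapsto x-ay$ contains the image of the old one. Hence $B=B^{(k)}$ has the first property.

The total horizontal extent of the segments of $B^{(j)}$ is at most $C=|\sigma|\exp(4/(1-\mu))$, which does not depend on $\gamma$. Given $|m|\leq\mu$, choose $j\geq1$ with $|m-m_j|\leq\gamma$. The projection of $B^{(j)}$ along $(1,m)$ has length at most $C\gamma$. Since $B\subset V^{(j)}$, the projection of $B$ has length at most $(C+1)\gamma$. For small $\gamma$, this gives the second property.
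\end{proof}

\begin{lem}[Blocking a small set of lines]\label{lem:cover}
For $i=1,\dots,m$, let $V_i\subset\R^2$ be open and let $E_i\subset V_i^*$ be a compact set of lines. Let $I$ be a compact set of directions, and suppose that $\sum_i|E_i|_\theta<\delta$ for all $\theta\in I$. Then there are compact sets $C_i$ and open sets $W_i$ with $C_i\subset W_i\subset V_i$ such that
\[
E_i\subset C_i^*
\qquad\text{and}\qquad
\sum_i|W_i^*|_\theta<2\delta\quad\text{for all }\theta\in I .
\]
\end{lem}

\begin{proof}
For a compact set $E$ of lines, the function $\theta\mapsto|E|_\theta$ is upper semicontinuous. Apply this to a decreasing sequence of compact neighbourhoods of the $E_i$. By compactness of $I$, we find open sets $O_i\supset E_i$ with $\sum_i|O_i|_\theta<\delta$ for all $\theta\in I$.

Let $\ell\in E_i$. Choose an open disc $V\subset V_i$ centred on $\ell$ and a short open arc $I_1$ around the direction of $\ell$, such that all lines through $V$ with direction in $I_1$ belong to $O_i$. Choose a segment $\sigma\subset V$ perpendicular to $\ell$ with midpoint on $\ell$, and a closed arc $I_0\subset I_1$ with the direction of $\ell$ in its interior. The lines that meet $\sigma$ and have direction in $I_0$ form a neighbourhood of $\ell$. Finitely many such neighbourhoods, say $k$ in total, cover all the $E_i$.

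For each of them, Lemma~\ref{lem:blinds} gives a set $B$, and we choose an open set $W$ with $B\subset W\subset V$ and $|W^*|_\theta<\delta/k$ for all $\theta\notin I_1$. Let $C_i$ and $W_i$ be the unions of the sets $B$ and $W$ that belong to $E_i$. Fix $\theta\in I$. For each $W$, either its lines of direction $\theta$ lie in the corresponding $O_i$, or they have measure less than $\delta/k$. This gives the bound $2\delta$.
\end{proof}

The averaging comes from a finite version of the baker's map. For $N\geq2$, let $\pi_N\colon[0,1)\to[0,1)$ move the first digit in base $N$ to the $N$-th place:
\[
\pi_N(0.d_1d_2\ldots d_Nd_{N+1}\ldots)=0.d_2\ldots d_Nd_1d_{N+1}\ldots\,.
\]
It permutes $N^N$ intervals of equal length by translations.

\begin{lem}[Uniform decay of correlations]\label{lem:decay}
Let $\mathcal F$ be the set of interval exchanges of $[0,1)$ with at most $C$ intervals, let $\mathcal G\subset L^2([0,1))$ be a compact set of real functions, and let $M\geq1$. Then
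\[
\limsup_{N\to\infty}\ \sup_{F\in\mathcal F,\ g\in\mathcal G}\ \Bigl\|\frac1M\sum_{j=0}^{M-1}g\circ(\pi_NF)^j-\int g\,\Bigr\|_2^2\;\leq\;\frac1M\sup_{g\in\mathcal G}\|g\|_2^2 .
\]
\end{lem}

\begin{proof}
After expanding the square, it suffices to show that, for each fixed $j\geq1$,
\begin{equation}\label{eq:decay}
\int g\cdot\bigl(g\circ(\pi_NF)^j\bigr)\longrightarrow\Bigl(\int g\Bigr)^2
\end{equation}
uniformly in $F$ and $g$. Since $\mathcal G$ is compact and all maps preserve measure, we may assume that $g$ is one fixed Lipschitz function.

Let $E(x)=Nx \bmod 1$. Then $|\pi_N-E|\leq N^{1-N}$. The map $EF$ preserves measure, has at most $C+N$ discontinuities, and has slope $N$ between them. Put $\rho=N^{j+1-N}$. Suppose that the first $j$ points of the $EF$-orbit of $x$ have distance more than $\rho$ from the discontinuities. Then induction gives
\[
|(\pi_NF)^i(x)-(EF)^i(x)|\leq N^{i+1-N}\qquad\text{for } i\leq j .
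\]
The remaining points $x$ have measure at most $2j(C+N)\rho$, which tends to $0$. So we may replace $\pi_N$ by $E$ in~\eqref{eq:decay}.

The integral then equals $\int w\cdot(u\circ E)$, where $w=g\circ F^{-1}$ and $u=g\circ(EF)^{j-1}$. The function $u\circ E$ is bounded by $\|g\|_\infty$ and has mean $\int g$ on each interval $[i/N,(i+1)/N)$. The total variation of $w$ is bounded in terms of $C$ and $g$. Hence the integral differs from $(\int g)^2$ by $O(1/N)$.
\end{proof}

We write $\varphi^a$ for the straight-line flow with velocity $(a,1)$, and
\[
\mathcal A^a_Tf=\frac1T\int_0^Tf\circ\varphi^a_t\,dt .
\]

\begin{prop}[Small averages and a thin barrier]\label{prop:average}
Let $X$ be a square-tiled surface, $K$ a barrier, and $U$ an open neighbourhood of $K$ without cone points. Let $f\colon X\to[-1,1]$ be constant on the squares of some grid, with $\int f=0$, and let $\varepsilon>0$.

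Then there are a regluing $X'$ of $X$ along a finite union $S\subset U$ of disjoint horizontal segments, a time $T>0$, and an open set $U'\subset U\setminus S$ that contains a barrier for $X'$, such that the following holds on $X'$ for every $|a|\leq1$.
\begin{enumerate}
\item $\|\mathcal A^a_Tf\|_{L^1}<\varepsilon$.
\item The points $p$ for which $\varphi^a_t(p)\in U'$ for some $t\in[0,T]$ have area less than $\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The regluing.}
Choose a small rational $r$ such that every point of $K$ is the centre of an embedded flat disc of radius $10r$ in $U$. Take horizontal segments of length $8r$ centred at the points of a finite $r$-dense subset of $K$. Move them slightly so that they become rational and pairwise disjoint, and call them $S_1,\dots,S_m$. Let $S$ be their union. For $|a|\leq2$, every trajectory of $\varphi^a$ that is defined for all time and meets $K$ also meets $S$.

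By Lemma~\ref{lem:bounded}, the return time to $S$ is at most some $L$ for all $|a|\leq2$. Identify $S$ with $[0,1)$ by laying the segments end to end and rescaling. The first return map $F_a$ of $\varphi^a$ is then an interval exchange. Its discontinuities come from the cone points and the endpoints of the $S_i$, so their number is bounded independently of $a$.

Let $N$ be a large multiple of $m$, to be fixed in Step~3. Define $X'$ by cutting along $S$ and gluing the lower side at $x$ to the upper side at $\pi_N(x)$. On $X'$, the successive points at which a trajectory departs from $S$ form an orbit of $R_a=\pi_NF_a$.

\emph{Step 2: The averages.}
For $x\in S$, let $G_a(x)$ be the integral of $f$ along the trajectory of $\varphi^a$ from $x$ to its first return to $S$. This function does not depend on $N$. It satisfies $|G_a|\leq L$ and $\int_SG_a=\int_Xf=0$. By dominated convergence, $a\mapsto G_a$ is continuous in $L^2$, so the $G_a$ with $|a|\leq2$ form a compact set. Put
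\[
\overline G_a=\frac1M\sum_{j=0}^{M-1}G_a\circ R_a^j .
\]
By Lemma~\ref{lem:decay}, we can fix $M$ such that $\int_S|\overline G_a|\,dx<\varepsilon/2$ for all $|a|\leq 2$ and all large $N$. Here $dx$ is length on $S$.

Let $x_1,\dots,x_k$ be the points at which the trajectory of $p\in X'$ departs from $S$ during the time interval $(0,T]$. Then $T\mathcal A^a_Tf(p)$ differs from $\sum_iG_a(x_i)$ by at most $2L$. This sum differs from $\sum_i\overline G_a(x_i)$ by at most $ML$. Moreover, the integral of $\sum_i|\overline G_a(x_i)|$ over all $p$ equals $T\int_S|\overline G_a|\,dx$. Therefore
\[
\|\mathcal A^a_Tf\|_{L^1}\leq\frac\varepsilon2+\frac{(M+2)L\operatorname{area}(X)}{T}.
\]
We fix $T$ such that the last term is less than $\varepsilon/2$. This gives the first property for all large $N$. Note that $T$ does not depend on $N$.

\emph{Step 3: A small set that meets the trajectories with $|a|\leq2$.}
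Choose $\delta>0$ with $4\delta(2T+1)<\varepsilon$, and an open interval $H\subset S$ of length less than $\delta$. Apply Lemma~\ref{lem:decay} to the indicator function of $H$, and use Chebyshev's inequality. We obtain $M'$ such that, for all $|a|\leq2$ and all large $N$, the points $x\in S$ with $R_a^j(x)\notin H$ for all $0\leq j<M'$ have total length less than $\delta$. Now fix $N$.

Call $(a,x)\in[-2,2]\times S$ \emph{good} if $x\notin\overline H$ and there is $j<M'$ such that $R_a^j(x)\in H$ and the trajectory from $x$ to $R_a^j(x)$ avoids the cone points and the endpoints of the $N^N$ intervals. This is an open condition. So the set $Z$ of pairs that are not good is compact. Its fibre $Z_a$ has length less than $2\delta$ and contains $H$. If a trajectory departs from a point outside $Z_a$, it later departs from $H$. Hence, for $|a|\leq2$, almost every trajectory of $X'$ departs from some point of $Z_a$.

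\emph{Step 4: The new barrier.}
Choose thin open rectangles $Q_i\supset S_i$ with disjoint closures in $U$. Let $V_i$ be the part of $Q_i$ strictly above the line containing $S_i$. In the flat coordinates of $Q_i$, let $E_i$ be the compact set of lines through a point $x\in S_i$ with direction $(a,1)$, where $(a,x)\in Z$. By Step~3, for $|a|\leq 2$, almost every trajectory crosses some $V_i$ along a line of $E_i$.

For the other directions, consider the compact set
\[
K''=\Bigl(K\setminus\bigcup_iQ_i\Bigr)\cup\bigcup_i\partial Q_i\;\subset\;U\setminus S .
\]
A trajectory of $X'$ that meets some $Q_i$ also meets the boundary of one of these rectangles. A trajectory that meets none of them is a trajectory of $X$. So, in every direction, almost every trajectory of $X'$ meets $K''$. Write $K''$ as a finite union of compact sets $K''_i$, indexed by $i>m$, each contained in a small open flat disc $V_i\subset U\setminus S$. For $i>m$, let $E_i$ be the compact set of lines that meet $K''_i$ and are horizontal or have direction $(a,1)$ with $|a|\geq2$.

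For every steep direction $\theta$, the sets $E_i$ with $i>m$ contain no line of direction $\theta$, and so $\sum_i|E_i|_\theta<2\delta$. By Lemma~\ref{lem:cover}, there are compact sets $C_i$ and open sets $W_i$ with $C_i\subset W_i\subset V_i$, such that $E_i\subset C_i^*$ and $\sum_i|W_i^*|_\theta<4\delta$ for all steep $\theta$. Put $U'=\bigcup_iW_i$.

Each $V_i$ is convex and contains no cut. Hence, in every direction, almost every trajectory of $X'$ meets $\bigcup_iC_i$. In a sufficiently fine grid, the edges of the squares that meet this compact set form a barrier contained in $U'$.

Finally, we may assume that all $V_i$ have diameter at most $1$. A trajectory that meets $W_i$ runs along a chord of $V_i$ contained in a line of $W_i^*$. These chords have transverse measure $|W_i^*|_\theta$, and the speed of $\varphi^a$ is less than $2$ for $|a|\leq1$. So the points whose trajectory meets $U'$ within time $T$ have area at most
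\[
(2T+1)\sum_i|W_i^*|_\theta<\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Let $\mathcal D$ be the countable set of functions on $\bigsqcup_nY_n$ that have integral zero, take rational values in $[-1,1]$, vanish on all but finitely many $Y_n$, and are constant on the squares of some grid of each $Y_n$. The span of $\mathcal D$ is dense in the space of integrable functions with integral zero. Choose a sequence $(f_n)$ in $\mathcal D$ such that $f_n$ is supported on $Y_1\cup\dots\cup Y_n$, and every element of $\mathcal D$ occurs for infinitely many odd $n$ and infinitely many even $n$.

We modify the construction of Section~\ref{sec:chain}. Given $X_n$, first apply Proposition~\ref{prop:average} with $K=B_n$, $U=U_n$, $f=f_n$, and $\varepsilon=1/n$. For even $n$, we do so with the two coordinates exchanged. We obtain a surface $X_n'$, a time $T_n$, and an open set $U_n'\subset U_n$ that contains a barrier. Then apply Proposition~\ref{prop:short} to this barrier with $U=U_n'$ and $\varepsilon=t_{n+1}/10$, and attach $Y_{n+1}$.

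The additional cuts in $Y_n$ are disjoint segments in $U_n\setminus U_n'$. So the proof of Lemma~\ref{lem:complete} applies without change, and the resulting surface $X$ is complete and has finite area.

Let $n$ be odd and $|a|\leq1$. All cuts in $Y_1\cup\dots\cup Y_n$ that are made after the construction of $X_n'$ lie in $U_n'$. Hence a trajectory segment of $X_n'$ that avoids $U_n'$ is also a trajectory segment of $X$. Since $|f_n|\leq1$, the two properties in Proposition~\ref{prop:average} give
\[
\|\mathcal A^a_{T_n}f_n\|_{L^1(X)}\leq\frac2n+\sum_{k>n}\frac1{k^2}.
\]
Now let $A\subset X$ be a measurable set that is invariant under $\varphi^a$, and let $f\in\mathcal D$. For every odd $n$ with $f_n=f$, we have
\[
\Bigl|\int_Af\Bigr|=\Bigl|\int_A\mathcal A^a_{T_n}f_n\Bigr|\leq\frac2n+\sum_{k>n}\frac1{k^2}.
\]
Thus $\int_Af=0$ for all $f\in\mathcal D$. So the indicator function of $A$ is constant almost everywhere. This proves ergodicity in all steep directions. The even values of $n$ prove it in all flat directions.
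\end{proof}

\section{Topology of the surfaces}\label{sec:topology}

In both constructions, the topological type can be read off from the chain of tori.

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
Let $X$ be either of the two surfaces. The compact sets $Y_1\cup\dots\cup Y_n$ exhaust $X$. By Lemma~\ref{lem:complete}, the complement of the cuts in each torus is connected, and consecutive tori are glued to each other. So the complement of each of these compact sets is connected, and $X$ has exactly one end.

By Proposition~\ref{prop:short}, both slits of $Y_n$ have positive length for $n\geq2$. Let $\gamma_n\subset Y_n$ be a simple closed curve that closely surrounds the horizontal slit and meets no cut. The part of $Y_n$ outside $\gamma_n$, with the cuts removed, is connected. It is glued along the vertical slit to the corresponding part of $Y_{n-1}$, which for $n=2$ is all of $Y_1$. The part of $Y_n$ inside $\gamma_n$ is glued to the same part of $Y_{n-1}$ along the horizontal slit. Hence the $\gamma_n$ are infinitely many disjoint simple closed curves whose union has connected complement. So $X$ has infinite genus.
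\end{proof}

\end{document}
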